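\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}

\title{A degree bound for common composites\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
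\maketitle

\begin{abstract}
Two polynomials $h$ and $h^*$ of degrees $l$ and $m$ have a \emph{common composite} if $g\circ h=g^*\circ h^*$ for some nonconstant polynomials $g$ and $g^*$. In characteristic $0$, the least common composite has degree $\lcm(l,m)$. In characteristic $p$, its degree is $\lcm(l,m)\,p^s$, and Beals, Wetherell and Zieve (2009) asked whether $s$ can be bounded. We prove that $s\le (l+m)^C$ over every field, with an absolute constant $C$. More precisely, either the degree is at most $2^{(l+m)^C}$, or the polynomials belong to one explicit family. This yields the exact maximal degree for all large $p$, and an algorithm that decides whether two polynomials have a common composite.
\end{abstract}

\section{Introduction}

Since the work of \citet{rit22}, the central equation in the decomposition theory of polynomials over a field $F$ has been the \emph{collision}
\begin{equation}\label{eq:collision}
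f=g\circ h=g^*\circ h^*.
\end{equation}
A basic question is which right components can occur together. Given $h$ and $h^*$, of degrees $l$ and $m$, is there a nonconstant $f$ as in \eqref{eq:collision}? Such an $f$ is a \emph{common composite} of $h$ and $h^*$, and it exists if and only if $F[h]\cap F[h^*]\ne F$.

In characteristic $0$ the answer has two parts. By \citet{eng41}, if there is a common composite, then there is one of degree $\lcm(l,m)$, and $h$ and $h^*$ share a right component of degree $\gcd(l,m)$. Ritt's Second Theorem then lists the possibilities. Both parts carry over to characteristic $p$ in the \emph{tame} case $p\nmid\deg f$; see \citet{tor88}, \citet{zan93}, and \citet{sch00}. The normal form of \citet{gat14} turns them into an exact count of tame collisions. In the \emph{wild} case $p\mid\deg f$, that paper points out that the reduction to coprime degrees breaks down. Wild collisions have been classified at degree $p^2$ by \citet{bgz13}.

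In the wild case the first part of the answer has been missing. \citet{mcc74} conjectured that any two polynomials over a finite field have a common composite; for counterexamples see \citet{bremor78}. \citet{bwz09} proved that the least degree of a common composite has the form
\begin{equation}\label{eq:s}
n=\lcm(l,m)\cdot p^s .
\end{equation}
The exponent can be large. They give polynomials over $\F_2$ of degrees $11$ and $13$ with $s=60$. In their Section~4 they ask whether $s$ is bounded in terms of $l$, $m$ and $F$, or even in terms of $l$ and $m$ alone. Writing $N(l,m,p)$ for the supremum of $n$ over all fields of characteristic $p$ and all $h,h^*$ with a common composite, they ask for its values, ``or even to determine whether these values are finite''. They settle $l=m=2$ and announce the case $(l,m)=(2,3)$. Their algorithms find a common composite of degree below a prescribed bound, and they have sufficient conditions for nonexistence. Without a bound on $n$, these do not decide whether a common composite exists.

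We answer the boundedness question in its strongest form. We write $\ord_k(p)$ for the multiplicative order of $p$ modulo $k$.

\begin{theorem}\label{thm:main}
There is an absolute, effectively computable constant $C$ with the following property. Let $F$ be a field of characteristic $p>0$ with algebraic closure $K$, let $h,h^*\in F[x]$ have degrees $l,m\ge2$, and set $B=2^{(l+m)^C}$. Suppose that $h$ and $h^*$ have a common composite, and let $f$ be one of least degree $n$. Then at least one of the following holds.
\begin{enumerate}
\item \textup{(Bounded Case)} $n\le B$.
\item \textup{(Affine Case)} We have $p\ge l+m$, and there exist divisors $l_0,m_0\ge2$ of $l,m$, respectively, and $R\in K[x]$ of degree $\lcm(l,m)/k$, where $k=\lcm(l_0,m_0)$, so that
\begin{equation}\label{eq:affine}
R^{l_0}\in K[h],\qquad (R-1)^{m_0}\in K[h^*].
\end{equation}
Up to a linear left component, $f=(R^{p^e}-R)^k$ with $e=\ord_k(p)$.
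\end{enumerate}
In particular, $s\le(l+m)^C$ in \eqref{eq:s}.
\end{theorem}

Table~\ref{tab:summary} summarizes what this says about $n$. The bound on $s$ is optimal apart from the value of $C$ (Example~\ref{ex:lower}). For $p>B$ we obtain the exact value $N(l,m,p)=\lcm(l,m)\,p^{\ord_{\lcm(l,m)}(p)}$ (Corollary~\ref{cor:exact}). The existence of a common composite can be decided with $2^{(l+m)^{O(1)}}$ field operations, uniformly in $p$ (Corollary~\ref{cor:decide}). For fixed $l$, $m$ and $p$, the right components of collisions form an algebraic set, and finitely many functions of $q$ count the collisions over $\F_q$ at all degrees (Corollary~\ref{cor:count}).

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & condition & least degree $n$ of a common composite\\\hline
(i) & $p=0$ & $n=L$ \citep{eng41}\\
(ii) & $p>0$ & $n=Lp^s$ with $s\le(l+m)^C$\\
(iii) & $0<p<l+m$ & $n\le B$\\
(iv) & $p\ge l+m$ & $n\le B$, or $n=Lp^e$ with $e\mid\ord_L(p)$\\
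(v) & $p>B$ & $n\le Lp^{\ord_L(p)}$, and equality occurs
\end{tabular}
\caption{The degree $n$, with $L=\lcm(l,m)$ and $B=2^{(l+m)^C}$.}\label{tab:summary}
\end{table}

The restriction to polynomials is necessary. Two complex rational functions of degree $2$ can have a least common composite of arbitrarily large degree; see \citet{pak26} for this and for recent work on intersections of function fields over $\mathbb C$. For polynomials, the structure of the inertia group at infinity does not suffice for a bound, as Example~4.4 of \citet{bwz09} shows.

Our proof plays genus estimates against the normal subgroups of the monodromy group $G$ of $f$. This group acts on a connected graph with $n$ vertices and valency below $l+m$. Dividing the graph by a normal subgroup gives a new pair of polynomials of no larger degrees. If the normal subgroup has large orbits, then the splitting field of the new pair is rational (Section~\ref{sec:flat}), and such pairs are easy to describe (Section~\ref{sec:flatpairs}). On the other hand, the step from a rational splitting field to a nonrational one across a minimal normal subgroup is always short (Sections~\ref{sec:nonab} and~\ref{sec:ab}). The classification of finite simple groups enters once, in Lemma~\ref{lem:simple}.

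Several ingredients come from earlier work. The Galois-theoretic setting goes back to Ritt, and we use it as in \citet{bwz09}. Graphs attached to correspondences of curves are studied by \citet{kri18}. Normal quotients of vertex-transitive graphs are a method of Praeger; see \citet{psv12}. The principle that a functional equation with one component of very large degree forces a Galois closure of small genus is used over $\mathbb C$ by \citet{pak18}.

\section{Common composites}\label{sec:setup}

A \emph{least common composite} of $h$ and $h^*$ is a common composite of minimal degree. The following is taken from \citet{bwz09}: Theorems 2.1 and 3.1 for (i), Theorem 4.1 for (ii), Corollary 2.2 for (iii), and Proposition 4.2 for (iv).

\begin{fact}\label{fact:bwz}
Let $F$ have characteristic $p>0$ and algebraic closure $K$, and let $h,h^*\in F[x]$ have degrees $l,m\ge1$ and a common composite over $K$.
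\begin{enumerate}
\item They have a common composite over $F$, and the least degree is the same over $F$ and $K$. A least common composite $f$ satisfies $F[h]\cap F[h^*]=F[f]$ and $F(h)\cap F(h^*)=F(f)$.
\item $\deg f=\lcm(l,m)\,p^s$ for some $s\ge0$.
\item If $h'(h^*)'\ne0$, then $f'\ne0$.
\item If $l,m\ge2$, $p\nmid lm$, $k=\lcm(l,m)$ and $e=\ord_k(p)$, then $(x^{p^e}-x)^k$ is a least common composite of $x^l$ and $(x-1)^m$. If $p\nmid m$ and $e=\ord_m(p)$, then $(x^{p^e}-x)^m$ is a least common composite of $x^p-x$ and $x^m$.
\end{enumerate}
\end{fact}

We also use L\"uroth's theorem in its polynomial form \citep[Section 1.2]{sch00}. For a nonconstant polynomial $f$, every field between $K(f)$ and $K(x)$ equals $K(R)$ for a polynomial $R$, and $K(R)\cap K[x]=K[R]$.

Until the end of Section~\ref{sec:ab}, $K$ is algebraically closed of characteristic $p>0$, and $d\ge4$ is an integer. A quantity is \emph{small} if it is at most $2^{d^{O(1)}}$. All implied constants are absolute and effectively computable; in particular they do not depend on $p$. A product of $d^{O(1)}$ small numbers is small.

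\begin{definition}
A \emph{pair} consists of $h,h^*\in K[x]$ with nonzero derivatives and degrees $l,m\ge1$, where $l+m\le d$, which have a common composite.
\end{definition}

We attach the following data to a pair. Let $f$ be a least common composite and $n=\deg f$. Let $c\le d^2$ be the largest divisor of $\lcm(l,m)$ prime to $p$. By Fact~\ref{fact:bwz}(ii), $c$ is also the largest divisor of $n$ prime to $p$. The polynomial $f(y)-f(x)\in K(f)[y]$ is irreducible and separable. We denote its splitting field by $\Omega$, its set of roots by $S$, and its Galois group by $G$. Thus $x\in S$, $|S|=n$, and $G$ acts faithfully and transitively on $S$. Let $H$, $A$, $A^*$ be the subgroups fixing $x$, $h(x)$, $h^*(x)$, respectively. By Fact~\ref{fact:bwz}(i),
\[
G=\langle A,A^*\rangle .
\]

We make $S$ into a graph by joining distinct $a,b\in S$ if $h(a)=h(b)$ or $h^*(a)=h^*(b)$. Then $G$ acts by automorphisms, and the valency is at most $d-2$. The neighbors of $x$, together with $x$, form the set $Ax\cup A^*x$. Hence $A$ and $A^*$ preserve the component of $x$, and the graph is connected.

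For a subgroup $X\le G$, we write $X_a$ for the stabilizer of $a\in S$, $X_\Sigma$ for the pointwise stabilizer of $\Sigma\subseteq S$, and $X_a^{[1]}$ for the pointwise stabilizer of $a$ and its neighbors. We shall often use that $[X_a:X_a^{[1]}]\le d!$, and that the $X_a$-orbit of $b$ has at most $d^{\dist(a,b)}$ elements.

A \emph{pole} of a field between $K(f)$ and $\Omega$ is a place at which $f$ has a pole. Each $K(a)$ with $a\in S$ has just one pole. We fix a pole of $\Omega$ and let $I\le G$ be its inertia group, which is also its stabilizer. It has a normal Sylow $p$-subgroup $P$ with $I/P$ cyclic, and it is transitive on $S$ because $K(x)$ has only one pole.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every prime divisor of $|H|$ is less than $d$. The same holds for every prime divisor of $|G|$ other than $p$.
\item If $N$ is normal in $G$ and $N_x$ fixes all neighbors of $x$, then $N_x=1$.
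\item $P$ has exactly $c$ orbits on $S$. They have representatives $a_1=x,a_2,\dots,a_c$ such that each $a_j$ with $j>1$ is adjacent to an earlier one.
\item $I_a^{[1]}$ is a $p$-group for all $a\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An element of prime order at least $d$ that fixes a vertex also fixes its neighbors, hence all of $S$. For the second claim, use $|G|=n|H|$ and the description of $c$.

(ii) By transitivity, $N_a\le N_b$ for all adjacent $a,b$. So $N_x$ fixes $S$.

(iii) The $P$-orbits have a common size, which is a power of $p$, and their number divides $[I:P]$. So this number is $c$. If $a_1,\dots,a_{j-1}$ do not yet represent all orbits, then some edge leads from a represented orbit to a new one. We translate this edge by $P$ so that it starts at one of $a_1,\dots,a_{j-1}$.

(iv) The groups $I_a^{[1]}$ are conjugate in $I$, so they have the same image in the abelian group $I/P$. Let $\sigma\in I_a^{[1]}$ have order prime to $p$, and let $b$ be adjacent to $a$. Then $\sigma$ lies in $I_b\cap I_b^{[1]}P=I_b^{[1]}P_b$. Its image in $I_b/I_b^{[1]}$ therefore has $p$-power order and is trivial. Thus $\sigma\in I_b^{[1]}$, and by connectedness $\sigma=1$.
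\end{proof}

We next define the \emph{quotient} of a pair by a normal subgroup $M$ of $G$. The fixed field of $HM$ is $K(R)$ for a polynomial $R$ of degree $|Mx|$, and $f=f_0\circ R$ for a polynomial $f_0$. The fixed fields of $AM$ and $A^*M$ are $K(h_0(R))$ and $K(h_0^*(R))$ for polynomials $h_0$ and $h_0^*$. Their degrees $[AM:HM]$ and $[A^*M:HM]$ divide $l$ and $m$, respectively, and
\begin{equation}\label{eq:quot}
h_0\circ R\in K[h],\qquad h_0^*\circ R\in K[h^*].
\end{equation}
Since $AM$ and $A^*M$ generate $G$, $(h_0,h_0^*)$ is a pair with least common composite $f_0$. We view it with $R(x)$ in the role of $x$. Its vertices are the $R(a)$ for $a\in S$, and $R(a)=R(b)$ if and only if $Ma=Mb$. Its splitting field is
\[
\Omega_M=K(R(a):a\in S).
\]
This is the fixed field of the kernel $N$ of the action of $G$ on the $M$-orbits. So the group of the quotient is $G/N$, and the stabilizer of $R(x)$ is isomorphic to $H/N_x$. The $AM$-orbit of $R(x)$ is the image of $Ax$, and likewise for $A^*$. Hence $a\mapsto R(a)$ maps each ball of the graph onto the ball of the same radius in the graph of the quotient.

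\section{Flat fields and large normal subgroups}\label{sec:flat}

\begin{definition}
A field between $K(f)$ and $\Omega$ is \emph{flat} if it has genus $0$ and at most two poles.
\end{definition}

Subfields over $K(f)$ and $G$-conjugates of flat fields are flat. A \emph{coordinate} of a flat field $E$ is a generator $z$ of $E$ over $K$ whose pole is a pole of $E$, and whose zero is the other pole of $E$ if there are two. A group $\Gamma$ of automorphisms of $E$ over $K(f)$ permutes the poles. So it consists of maps
\begin{equation}\label{eq:aut}
z\mapsto\alpha z+\beta\quad\text{(one pole)},\qquad z\mapsto\alpha z^{\pm1}\quad\text{(two poles)}.
\end{equation}
In particular $\Gamma$ is solvable. If it has no nontrivial normal $p$-subgroup, then it has a cyclic subgroup of index at most $2$.

\begin{lemma}\label{lem:genus}
Let $x\in\Sigma\subseteq S$ and $D=[H:H_\Sigma]$.
\begin{enumerate}
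\item The field $K(\Sigma)$ has genus at most $(D-1)^2$ and at most $D$ poles.
\item If $H_\Sigma\le U\le G$ and $|Ux|>2D^2$, then the fixed field $\Omega^U$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $[K(\Sigma):K(x)]=D$, which bounds the number of poles. For the genus, we adjoin the elements of $\Sigma$ one at a time. Suppose that $E$ has degree $t$ over $K(x)$ and genus at most $(t-1)^2$, and let $a\in S$ and $k=[E(a):E]$. Since $K(a)$ and $K(x)$ have the same degree over $K(f)$, we have $[E(a):K(a)]=kt$. By Castelnuovo's inequality \citep[Theorem 3.11.3]{sti09}, the genus of $E(a)=E\cdot K(a)$ is at most
\[
k(t-1)^2+(k-1)(kt-1)\le(kt-1)^2 .
\]

(ii) Let $\Omega^U$ have genus $\gamma$ and $r\ge1$ poles, and let $\nu=[U:H_\Sigma]\ge|Ux|$ be the degree of $K(\Sigma)$ over $\Omega^U$. By (i), the poles contribute at least $\nu r-D$ to the different of this extension. The Riemann--Hurwitz formula gives
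\[
\nu(2\gamma-2+r)\le2(D-1)^2-2+D<2D^2 .
\]
Hence $2\gamma-2+r\le0$, so that $\gamma=0$ and $r\le2$.
\end{proof}

\begin{lemma}\label{lem:smallH}
If $\Omega$ is not flat, then $n=O(|H|^8)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:genus}(i) with $\Sigma=S$, $\Omega$ has genus $\gamma\le|H|^2$ and at most $|H|$ poles. Also $n\le|I|\le|G|$. If $\gamma\ge2$, then $\Omega$ has $O(\gamma^4)$ automorphisms over $K$, by \citet{sti73}. If $\gamma=1$, then $|I|\le24$ because $I$ fixes a place. If $\gamma=0$, then there are at least three poles. An automorphism is determined by its values on three places, so $|G|\le|H|^3$.
\end{proof}

The next lemma shows that flatness of $\Omega$ can be detected near a single vertex. Let $L_j(a)$ be the field generated over $K$ by the vertices at distance at most $j$ from $a$. It is Galois over $K(a)$, and for fixed $j$ these fields are all conjugate.

\begin{lemma}\label{lem:local}
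If $L_3(x)$ is flat, then $\Omega$ is flat.
\end{lemma}

\begin{proof}
All $L_j(a)$ with $j\le3$ are flat. We distinguish two cases.

\emph{Suppose that $L_2(x)$ has two poles.} Then all $L_2(a)$ and $L_3(a)$ have exactly two poles. Let $z_a$ be a coordinate of $L_2(a)$, and $w$ one of $L_3(a)$. If $b$ equals $a$ or is adjacent to $a$, then $z_b\in L_3(a)$, and its zeros and poles there lie among the two poles of $L_3(a)$. So $z_b$ is a constant times a nonzero power of $w$. By connectedness, the $z_a$ generate a subgroup of rank $1$ in the torsion-free group $\Omega^\times/K^\times$. This subgroup is cyclic, say generated by the class of $u\in\Omega$. Then $\Omega=K(u)$. Since $f$ is a Laurent polynomial in $z_x$, it is one in $u$, and $\Omega$ is flat.

\emph{Suppose that $L_2(x)$ has one pole.} Call a polynomial \emph{affine} if it is an additive polynomial plus a constant. Sums and compositions of affine polynomials are affine. Let $z_a$ be a coordinate of $L_1(a)$, and $w_a$ one of $L_2(a)$. If $b$ equals $a$ or is adjacent to $a$, then
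\[
K(a)\subseteq L_1(b)\subseteq L_2(a).
\]
So $L_2(a)/L_1(b)$ is Galois, and it is totally ramified at the pole. Its group is therefore a quotient of $I_b^{[1]}$, and a $p$-group by Lemma~\ref{lem:basic}(iv). By \eqref{eq:aut}, it consists of the translations of $w_a$ by a finite subgroup $V$ of $K$. The additive polynomial $\prod_{v\in V}(w_a-v)$ in $w_a$ is a coordinate of $L_1(b)$. Hence
\begin{equation}\label{eq:zb}
z_b\text{ is an affine polynomial in }w_a .
\end{equation}

We need the following form of Euclid's algorithm for additive polynomials \citep{ore33}: \emph{if $w,w'\in\Omega\setminus K$ and $\phi(w)=\psi(w')$ with nonconstant affine $\phi,\psi$, then $w$ and $w'$ are affine polynomials in one element of $\Omega$.} To see this, assume $\deg\phi\ge\deg\psi$, and put $\psi_0=\psi-\psi(0)$. There is a monomial $\mu$ of $p$-power degree for which $\phi_1=\phi-\psi_0\circ\mu$ has smaller degree than $\phi$. Then $w''=w'-\mu(w)$ satisfies $\phi_1(w)=\psi(w'')$. If $\phi_1$ is constant, then $w''\in K$ and we are done. Otherwise we apply induction on the sum of the degrees to $w$ and $w''$.

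Now we run through $S$, starting at $x$, in such a way that each new vertex $b$ is adjacent to an earlier vertex $a$. Suppose that the $z$'s of all earlier vertices are affine polynomials in $u\in\Omega$. By \eqref{eq:zb}, $z_a$ is an affine polynomial both in $u$ and in $w_a$. So $u$ and $w_a$ are affine polynomials in some $u'\in\Omega$, and then so are $z_b$ and all earlier $z$'s. At the end, all $z_a$ are polynomials in a single $u\in\Omega$. Thus $\Omega=K(u)$. Since $f$ is a polynomial in $z_x$, it is one in $u$, and $\Omega$ is flat.
\end{proof}

\begin{proposition}\label{prop:large}
If $M$ is a normal subgroup of $G$ with $|Mx|>2d^{2d^3}$, then $\Omega_M$ is flat.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the ball of radius $3$ around $x$, so that $|\Sigma|\le d^3$. Fixing its vertices in order of increasing distance from $x$, we find $[H:H_\Sigma]\le d^{d^3}$. By Lemma~\ref{lem:genus}(ii), the fixed field of $H_\Sigma M$ is flat. It contains $R(a)$ for all $a\in\Sigma$, and these elements form the ball of radius $3$ around $R(x)$ in the quotient. Now apply Lemma~\ref{lem:local} to the quotient.
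\end{proof}

\section{Pairs with a flat splitting field}\label{sec:flatpairs}

\begin{proposition}\label{prop:flat}
If $\Omega$ is flat, then $|H|$ is small, and one of the following holds.
\begin{enumerate}
\item $n$ is small, and the graph $S$ has diameter $d^{O(1)}$.
\item $p\ge d$, $H=1$, $l,m\ge2$, and after a linear change of the variable, $K[h]=K[x^l]$ and $K[h^*]=K[(x-1)^m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Omega$ has two poles, then $I$ has index $2$ in $G$, and by \eqref{eq:aut} it is cyclic of order prime to $p$. Since $n$ divides $|I|$, we have $n=c$. The subgroup $H\cap I$ of the cyclic normal subgroup $I$ is normal in $G$, hence trivial. So $|H|\le2$, and (i) holds.

From now on $\Omega$ has one pole. Then $G=I$ is a group of maps $z\mapsto\alpha z+\beta$, and its translations form the elementary abelian group $P$.

Let $p\ge d$. By Lemma~\ref{lem:basic}(i), the orders $l|H|$ and $m|H|$ of $A$ and $A^*$ are prime to $p$, so both groups are cyclic. Hence $H$ is normal in $\langle A,A^*\rangle=G$, so that $H=1$ and $\Omega=K(x)$. Each of $A$ and $A^*$ fixes a point of the affine line, say $\alpha$ and $\beta$. Then $K[h]=K[(x-\alpha)^l]$ and $K[h^*]=K[(x-\beta)^m]$. If $l=1$, $m=1$ or $\alpha=\beta$, then $n=\lcm(l,m)$ and (i) holds. Otherwise (ii) holds.

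Let $p<d$, and take $a_1,\dots,a_c$ as in Lemma~\ref{lem:basic}(iii). Since $P$ is abelian, an element of $P$ that fixes all $a_j$ is trivial. Fixing them one after the other, we find $|P_x|\le d^c$. By Lemma~\ref{lem:basic}(iv), $G_x^{[1]}\le P_x$. Hence $|H|\le d^c\,d!$ is small.

For each neighbor $b$ of some $a_i$, choose $v_b\in P$ which maps some $a_j$ to $b$. There are at most $cd$ such elements. Let $V$ be the group they generate. The set $V\{a_1,\dots,a_c\}$ is closed under adjacency and so equals $S$. Thus $n\le c\,p^{cd}$ is small. Since $\dist(x,a_j)<c$, we have
\[
\dist(x,v_bx)\le\dist(x,b)+\dist(v_ba_j,v_bx)<2c .
\]
Every element of $V$ is a product of at most $pcd$ of the $v_b$. So every vertex has distance at most $2c\cdot pcd+c=d^{O(1)}$ from $x$, and (i) holds.
\end{proof}

\section{Minimal normal subgroups: the nonabelian case}\label{sec:nonab}

We write $|T|_p$ for the largest power of $p$ dividing $|T|$. The facts on groups of Lie type used below can be found in \citet{car72}.

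\begin{lemma}\label{lem:simple}
Let $T$ be a finite nonabelian simple group such that every prime divisor of $|T|$ other than $p$ is less than $d$. If $p\ge d$, assume also that $T$ has a subgroup $U$ of order prime to $p$ with $[T:U]\le d^2|T|_p$. Then $|T|$ is small.
\end{lemma}

\begin{proof}
We use the classification, and may ignore finitely many groups. There are two primes between $d$ and $4d$, and one of them differs from $p$. So any alternating group that is a section of $T$ has degree less than $4d$. This settles the alternating groups.

Let $T$ be of Lie type, of untwisted rank $\rho$, with field parameter $q=r^e$ and $r$ prime. If $T$ is classical, then its Weyl group involves the alternating group of degree $\lfloor\rho/2\rfloor$. Hence $\rho=O(d)$ in all cases. Either $T$ has a section $\mathrm{PSL}_2(q)$, or it is a Suzuki group, of order divisible by $(q-1)(q^2+1)$. If $e>6$, then by the theorem of \citet{zsi92}, $|T|$ has one prime divisor modulo which $r$ has order $e$, and another one modulo which $r$ has order $2e$ or $4e$. Both exceed $e$, and one of them differs from $p$. Thus $e\le\max\{6,d\}$, and
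\[
|T|\le q^{O(\rho^2)}\le r^{O(d^3)} .
\]

It remains to show that $r$ is small. This is clear unless $r=p\ge d$, and then $p\ge5$. The adjoint representation of $T$ is faithful of degree $t=O(d^2)$ in characteristic $p$. Its restriction to $U$ lifts to characteristic $0$. By Jordan's theorem with Schur's bound \citep[\S36]{cr62}, $U$ has an abelian subgroup $U_0$ of index at most $J=(\sqrt{8t}+1)^{2t^2}$, which is small. By the Chermak--Delgado theorem \citep[Theorem 1.41]{isa08}, $T$ has a characteristic abelian subgroup of index at most $[T:U_0]^2$. This subgroup is trivial, so
\[
|T|\le(d^2J)^2\,|T|_p^2 .
\]
On the other hand, a Cartan subgroup of $T$ contains the diagonal subgroup of a root $\mathrm{SL}_2(q)$ or $\mathrm{PSL}_2(q)$, and so has order at least $(p-1)/2$. The big Bruhat cell thus has at least $|T|_p^2\,(p-1)/2$ elements. It follows that $p\le2(d^2J)^2+1$.
\end{proof}

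\begin{proposition}\label{prop:nonab}
If $M$ is a nonabelian minimal normal subgroup of $G$, then $|Mx|$ is small.
\end{proposition}

\begin{proof}
We write $M=T_1\times\dots\times T_k$, with all $T_i$ isomorphic to a simple group $T$, and let $\pi_i$ be the projection onto $T_i$. For any $X\le M$, the product of the $[T_i:\pi_i(X)]$ divides $[M:X]$. Furthermore, $|Mx|$ divides $n$, so its part prime to $p$ is at most $c$. By Lemma~\ref{lem:basic}(i), we may apply Lemma~\ref{lem:simple}, with $U=\pi_1(M_x)$ if $p\ge d$. Hence $|T|$ is small.

For $a\in S$, let
\[
\Delta_a=\{i:[T_i:\pi_i(M_a^{[1]})]\text{ is not a power of }p\},
\]
where $1$ counts as a power of $p$. The part of $[M:M_a^{[1]}]$ prime to $p$ is at most $c\,d!$, so that $|\Delta_a|\le\log_2(c\,d!)$. The sets $\Delta_a$ are permuted by $G$.

\emph{Suppose that $\Delta_x$ is empty.} Then all $\Delta_a$ are empty. Let $Q_i(a)$ be the subgroup of $\pi_i(M_a)$ generated by its elements of order prime to $p$. Since $\pi_i(M_a^{[1]})$ is normal of $p$-power index in $\pi_i(M_a)$, it contains $Q_i(a)$. So $Q_i(a)\le\pi_i(M_b)$, and hence $Q_i(a)\le Q_i(b)$, for each neighbor $b$ of $a$. Thus $Q_i(a)$ does not depend on $a$, and is therefore normal in $T_i$. Its index in $T_i$ is a power of $p$, so it equals $T_i$. Consequently $M_x$ projects onto every $T_i$. Such a subdirect product is isomorphic to a power of $T$, so $|Mx|=|T|^j$ for some $j$. Comparing the parts prime to $p$ gives $2^j\le c$, and $|Mx|$ is small.

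\emph{Suppose that $\Delta_x$ is not empty.} The group $Y=\prod_{i\in\Delta_x}T_i$ is normalized by $H$. Its order is small, and so is $|\Aut Y|\le|Y|^{\log_2|Y|}$. Let $\Sigma$ be the union of the $Y$-orbits of $x$ and of its neighbors. No factor $T_i$ of $Y$ is contained in $M_x^{[1]}$, so $Y$ acts faithfully on $\Sigma$. The commutators of $H_\Sigma$ with $Y$ lie in $Y$ and fix $\Sigma$ pointwise. Hence $H_\Sigma$ centralizes $Y$. Conversely, any element of $G_x^{[1]}$ that centralizes $Y$ lies in $H_\Sigma$. So
\[
D=[H:H_\Sigma]\le d!\cdot|\Aut Y|
\]
is small.

The centralizer $U$ of $Y$ in $G$ contains $H_\Sigma$ and all $T_i$ with $i\notin\Delta_x$. Thus $|Mx|\le|Y|\cdot|Ux|$. The nonsolvable group $Y$ normalizes $U$ and meets it trivially, so it acts faithfully on $\Omega^U$. By \eqref{eq:aut}, this field is not flat. Lemma~\ref{lem:genus}(ii) now gives $|Ux|\le2D^2$, and $|Mx|$ is small.
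\end{proof}

\section{Minimal normal subgroups: the abelian case}\label{sec:ab}

An abelian minimal normal subgroup can have large orbits, as Fact~\ref{fact:bwz}(iv) shows. We prove that this does not happen at the transition from flat to nonflat.

\begin{proposition}\label{prop:ab}
Let $M$ be an abelian minimal normal subgroup of $G$. If $\Omega_M$ is flat and $\Omega$ is not, then $|Mx|$ is small.
\end{proposition}

\begin{proof}
The group $M$ is elementary abelian. If it is not a $p$-group, then $|Mx|\le c$. So we may assume that $M$ is an irreducible $\F_p[G]$-module under conjugation.

Let $N$ be the kernel of the action of $G$ on the $M$-orbits. Then $N=MN_a$ for all $a\in S$. By Proposition~\ref{prop:flat} for the quotient, $[H:N_x]$ is small. Moreover, if $H\ne N_x$ or $p<d$, then the quotient satisfies part (i) of that proposition, so that
\begin{equation}\label{eq:near}
\text{every $M$-orbit contains a vertex at distance at most $\delta=d^{O(1)}$ from $x$.}
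\end{equation}
If $N_x=1$, then $|H|$ is small, and so is $n$ by Lemma~\ref{lem:smallH}. We assume from now on that $N_x\ne1$.

\emph{Step 1: the action of $N$ on the constituents of $M$.} By Lemma~\ref{lem:basic}(ii), some element of $N_x$ moves a neighbor $b$ of $x$. It sends $b$ to another neighbor of $x$, which lies in $Mb$. After conjugating in $G$, we obtain $\tau\in M$ with
\begin{equation}\label{eq:tau}
1\le\dist(x,\tau x)\le2 .
\end{equation}
Each $M_a$ is an $N$-submodule of $M$. The map $v\mapsto va$ identifies $M/M_a$ with the orbit $Ma$, compatibly with the action of $N_a$. As $N=MN_x$, the class of $\tau$ is a nonzero element of $M/M_x$ whose $N$-orbit has at most $d^2$ elements.

By Clifford's theorem, $M$ is a direct sum of irreducible $N$-submodules, and these are all $G$-conjugate up to isomorphism. We project the class of $\tau$ to an irreducible summand of $M/M_x$ in which its image is nonzero. This shows that one, and hence every, irreducible $N$-submodule $W$ of $M$ is spanned by an $N$-orbit $O_W$ with at most $d^2$ elements. Let $C_W$ be the kernel of $N$ on $W$. The groups $N/C_W$ are isomorphic to each other, of some order $\kappa\le(d^2)!$.

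\emph{Step 2: any three constituents give a flat field.} First we find a set $\Sigma_0\ni x$ with $H_{\Sigma_0}\le N$ and $[H:H_{\Sigma_0}]$ small. If $H=N_x$, we take $\Sigma_0=\{x\}$. Otherwise we choose at most $\log_2[H:N_x]$ orbits of $M$ such that only the elements of $N_x$ in $H$ preserve each of them. Then $\Sigma_0$ consists of $x$ and, from each of these orbits, one vertex as in \eqref{eq:near}.

Next, let $W$ be an irreducible $N$-submodule of $M$. Since $M$ acts faithfully on $S$ and $W$ is irreducible, there is a vertex $a$ with $W\cap M_a=1$. We can take $\dist(x,a)=d^{O(1)}$. Indeed, if $M_x=1$, then $a=x$ will do. Otherwise $p$ divides $|H|$, so $p<d$ by Lemma~\ref{lem:basic}(i), and we use \eqref{eq:near} and the fact that $M_a$ depends only on the orbit $Ma$. The set
\[
\Sigma_W=\{a\}\cup\{wa:w\in O_W\}
\]
has at most $d^2+1$ elements and is preserved by $N_a$. Since $w\mapsto wa$ is injective on $W$, an element of $N$ that fixes $\Sigma_W$ pointwise fixes $O_W$ pointwise, and so lies in $C_W$.

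Now let $W_1,W_2,W_3$ be irreducible $N$-submodules of $M$, not necessarily distinct, and set
\[
U=C_{W_1}\cap C_{W_2}\cap C_{W_3},\qquad
\Sigma=\Sigma_0\cup\Sigma_{W_1}\cup\Sigma_{W_2}\cup\Sigma_{W_3}.
\]
Then $U$ contains $M$ and $H_\Sigma$, and
\[
D=[H:H_\Sigma]\le[H:H_{\Sigma_0}]\cdot\bigl(d^{\,d^{O(1)}}(d^2)!\bigr)^3
\]
is small. If $|Mx|\le2D^2$, we are done. By Lemma~\ref{lem:genus}(ii), we may therefore assume that $\Omega^U$ is flat for every choice of $W_1,W_2,W_3$.

\emph{Step 3: two constituents determine the centralizer.} The group $N/U$ acts faithfully on the semisimple module $W_1\oplus W_2\oplus W_3$, so it has no nontrivial normal $p$-subgroup. It also acts faithfully on the flat field $\Omega^U$, so it has a cyclic subgroup of index at most $2$. Its exponent divides $\kappa$. Hence $[N:U]\le2\kappa$.

If $C_{W_1}\ne C_{W_2}$, then already $[N:C_{W_1}\cap C_{W_2}]\ge2\kappa$, so that $C_{W_1}\cap C_{W_2}$ is contained in every $C_{W_3}$. Whether or not all $C_W$ coincide, it follows that the centralizer
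\[
Z=C_N(M)=\bigcap_W C_W
\]
is one of the groups $U$. Thus $Z$ is normal in $G$, $[N:Z]\le2\kappa$, and $\Omega^Z$ is flat.

\emph{Step 4: the case $p\ge d$.} Here $|H|$ is prime to $p$, so $M_x=1$ and $Z=M\times Z_x$. Thus $Z_x$ is the set of elements of $Z$ of order prime to $p$. It is normal in $G$ and fixes $x$, so it is trivial. Hence $|N_x|\le2\kappa$, and $|H|$ is small. By Lemma~\ref{lem:smallH}, $n$ is small.

\emph{Step 5: the case $p<d$.} The group $G/Z$ acts faithfully on the flat field $\Omega^Z$. If this field has one pole, then $G/Z$ is the image of $I$. If it has two poles, then by \eqref{eq:aut} the image of $I$ has order prime to $p$. In both cases the image of $P$ is a normal $p$-subgroup of $G/Z$. It acts trivially on the irreducible module $M$, so $P$ centralizes $M$. Take $a_1,\dots,a_c$ as in Lemma~\ref{lem:basic}(iii).

Suppose that $M_x\ne1$. The groups $M_a$ generate a nontrivial normal subgroup of $G$, which must be $M$. Since $M_a$ depends only on the $P$-orbit of $a$, we have $M=M_{a_1}\cdots M_{a_c}$. If $a_j$ is adjacent to $a_i$, then $[M_{a_j}:M_{a_j}\cap M_{a_i}]\le d$. Hence $|Mx|=[M:M_{a_1}]\le d^c$, which is small.

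Suppose that $M_x=1$. By \eqref{eq:tau}, $\tau$ has at most $d^2$ conjugates under $H$. The group $G$ is a union of $c$ double cosets $P\sigma H$, and $P$ centralizes $M$. So $\tau$ has at most $cd^2$ conjugates under $G$. They generate $M$, and $|M|\le p^{cd^2}$ is small.
\end{proof}

\section{Arbitrary polynomials}

\begin{proposition}\label{prop:reduce}
For every pair, there is a normal subgroup $M$ of $G$ such that $|Mx|$ is small and $\Omega_M$ is flat.
\end{proposition}

\begin{proof}
If $\Omega$ is flat, we take $M=1$. Otherwise, let $M_1$ be maximal among the normal subgroups for which $\Omega_{M_1}$ is not flat. By Proposition~\ref{prop:large}, $|M_1x|\le2d^{2d^3}$. The kernel of the action on the $M_1$-orbits contains $M_1$ and has the same quotient, so it equals $M_1$. Thus the quotient by $M_1$ has group $G/M_1$. This group is nontrivial, because $K(f)$ is flat.

Let $M/M_1$ be a minimal normal subgroup of $G/M_1$. Then $\Omega_M$ is flat by maximality. We apply Proposition~\ref{prop:nonab} or Proposition~\ref{prop:ab} to the quotient by $M_1$, and find that the orbits of $M/M_1$ on its vertices have small size. Their size is $|Mx|/|M_1x|$, so $|Mx|$ is small.
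\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:bwz}(i) we may work over $K$. Let $d=l+m$.

First suppose that $h'(h^*)'\ne0$, so that we have a pair. Proposition~\ref{prop:reduce} gives $f=f_0\circ R$, where $\deg R$ is at most some small $B_1$ depending only on $d$, and where $f_0$ is a least common composite of a quotient $(h_0,h_0^*)$ with flat splitting field. If this quotient satisfies Proposition~\ref{prop:flat}(i), then $n$ is small.

Otherwise it satisfies Proposition~\ref{prop:flat}(ii). So $p\ge d$, and after composing $R$ with a linear polynomial on the left, we may take $h_0=x^{l_0}$ and $h_0^*=(x-1)^{m_0}$, where $l_0,m_0\ge2$ divide $l,m$. Now \eqref{eq:quot} becomes \eqref{eq:affine}. By Fact~\ref{fact:bwz}(iv), we have $f=(R^{p^e}-R)^k$ up to a linear left component, and
\[
n=k\,p^e\deg R,\qquad e\le k\le d^2 .
\]
If $p\le B_1$, then $n$ is small. If $p>B_1$, then $p\nmid\deg R$. Comparing with \eqref{eq:s} gives $k\deg R=\lcm(l,m)$, and we are in the Affine Case.

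Now suppose that $h'(h^*)'=0$. Then $p<d$, and we write $h=u^{p^i}$ and $h^*=(u^*)^{p^j}$ with $u'(u^*)'\ne0$. Any common composite of $h$ and $h^*$ is one of $u$ and $u^*$, so $(u,u^*)$ is a pair. As $p<d$, the argument above shows that its least common composite $v$ has small degree. The polynomial $v^{p^{\max\{i,j\}}}$ is a common composite of $h$ and $h^*$. Hence $n\le d\deg v$ is small.

Finally, $s\le\log_2B$ in the Bounded Case, and $s=e\le d^2$ in the Affine Case.
\end{proof}

\begin{example}\label{ex:lower}
Fix $p$ and an odd prime $r\ne p$, and let $m$ run through the powers of $r$. Then $\ord_m(p)$ is at least a positive constant times $m$. By Fact~\ref{fact:bwz}(iv), $h=x^p-x$ and $h^*=x^m$ have $s=\ord_m(p)-1$. So in every positive characteristic, $s$ can grow linearly with $l+m$, and the bound in the Bounded Case cannot be replaced by $2^{o(l+m)}$.
\end{example}

\begin{corollary}\label{cor:exact}
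For all $l,m\ge2$ and all primes $p$, $N(l,m,p)$ is finite. If $p>B$ and $L=\lcm(l,m)$, then
\[
N(l,m,p)=L\,p^{\ord_L(p)} .
\]
\end{corollary}

\begin{proof}
Finiteness follows from the bound on $s$. Let $p>B$. In the Bounded Case we have $n<p$, so $n=L$. In the Affine Case we have $n=Lp^e$, where $e=\ord_k(p)$ divides $\ord_L(p)$. By Fact~\ref{fact:bwz}(iv), the stated value is attained by $x^l$ and $(x-1)^m$.
\end{proof}

\begin{remark}
All examples known to \citet{bwz09} satisfy $s\le\lcm(l,m)$. Corollary~\ref{cor:exact} proves this inequality for $p>B$. For smaller $p$ we obtain only the polynomial bound on $s$, and we do not list the polynomials in the Bounded Case. We have made no attempt to minimize $C$.
\end{remark}

\section{Deciding and counting}

\begin{corollary}\label{cor:decide}
There is an algorithm which, given the characteristic $p\ge0$ of a field $F$ and $h,h^*\in F[x]$ of degrees $l,m\ge2$, decides whether $h$ and $h^*$ have a common composite. It uses $2^{(l+m)^{O(1)}}$ arithmetic operations and zero tests in $F$.
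\end{corollary}

\begin{proof}
Let $d=l+m$. A common composite of degree at most $t$ exists if and only if the polynomials
\begin{equation}\label{eq:linear}
1,\qquad h^i\quad(1\le i\le t/l),\qquad (h^*)^j\quad(1\le j\le t/m)
\end{equation}
are linearly dependent. We test this for $t=B$, and answer ``yes'' if they are. If they are not and $p<d$, we answer ``no''. This is correct by Theorem~\ref{thm:main}, or by \citet{eng41} if $p=0$.

If $p\ge d$, we go through all divisors $l_0,m_0\ge2$ of $l,m$. For each choice we consider the equations
\[
R^{l_0}=u(h),\qquad (R-1)^{m_0}=u^*(h^*),\qquad y\cdot\operatorname{lc}(R)=1 .
\]
The unknowns are $y$ and the coefficients of $R$, $u$ and $u^*$, all three of formal degree $\lcm(l,m)/k$, and $\operatorname{lc}(R)$ is the top coefficient of $R$. This is a system of $d^{O(1)}$ equations of degree at most $d$ in $v=O(d^2)$ unknowns. By the effective Nullstellensatz of \citet{kol88}, it has no solution over $K$ if and only if $1$ is a combination of the equations in which all terms have degree at most $d^v$. That is a linear system over $F$ of size $2^{d^{O(1)}}$.

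We answer ``yes'' if one of these polynomial systems has a solution over $K$, and ``no'' otherwise. A solution yields the common composite $(R^{p^e}-R)^k$ over $K$, and hence one over $F$, by Fact~\ref{fact:bwz}(iv) and (i). If there is no solution, then Theorem~\ref{thm:main} excludes a common composite.
\end{proof}

As in \citet{gat14}, let $P_n$ be the set of monic polynomials of degree $n$ with constant coefficient $0$. It is an affine space of dimension $n-1$.

\begin{corollary}\label{cor:count}
Fix $l,m\ge2$ and a prime $p$.
\begin{enumerate}
\item The $(h,h^*)\in P_l\times P_m$ that have a common composite form a Zariski closed subset defined over $\F_p$.
\item Let $q$ be a power of $p$, and let $a_\nu(q)$ be the number of $(h,h^*)\in P_l\times P_m$ over $\F_q$ with a least common composite of degree $\nu$. For every multiple $n$ of $\lcm(l,m)$, the number of solutions of $g\circ h=g^*\circ h^*$ in $P_{n/l}\times P_l\times P_{n/m}\times P_m$ over $\F_q$ is
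\[
\sum_{\nu}a_\nu(q)\,q^{n/\nu-1},
\]
where $\nu$ runs through the divisors of $n$ of the form $\lcm(l,m)\,p^s$ with $s\le(l+m)^C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The set is defined by the vanishing of the maximal minors of the coefficient matrix of \eqref{eq:linear} for $t=N(l,m,p)$, which is finite.

(ii) Let $(h,h^*)$ have a least common composite $f\in P_\nu$. By Fact~\ref{fact:bwz}(i), its common composites in $P_n$ exist only if $\nu\mid n$, and then they are the $q^{n/\nu-1}$ polynomials $u\circ f$ with $u\in P_{n/\nu}$. Each of them determines $g$ and $g^*$. Theorem~\ref{thm:main} gives the range of $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Beals et al.(2009)]{bwz09}
R.~M. Beals, J.~L. Wetherell and M.~E. Zieve (2009). Polynomials with a common composite. \emph{Israel J. Math.} \textbf{174}, 93--117. Numbering as in arXiv:0707.1552.

\bibitem[Blankertz et al.(2013)]{bgz13}
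R.~Blankertz, J.~von~zur Gathen and K.~Ziegler (2013). Compositions and collisions at degree $p^2$. \emph{J. Symbolic Comput.} \textbf{59}, 113--145.

\bibitem[Bremner and Morton(1978)]{bremor78}
A.~Bremner and P.~Morton (1978). Polynomial relations in characteristic $p$. \emph{Quart. J. Math. Oxford} \textbf{29}, 335--347.

\bibitem[Carter(1972)]{car72}
R.~W. Carter (1972). \emph{Simple Groups of Lie Type}. Wiley.

\bibitem[Curtis and Reiner(1962)]{cr62}
C.~W. Curtis and I.~Reiner (1962). \emph{Representation Theory of Finite Groups and Associative Algebras}. Interscience.

\bibitem[Engstrom(1941)]{eng41}
H.~T. Engstrom (1941). Polynomial substitutions. \emph{Amer. J. Math.} \textbf{63}, 249--255.

\bibitem[von zur Gathen(2014)]{gat14}
J.~von~zur Gathen (2014). Normal form for Ritt's Second Theorem. \emph{Finite Fields Appl.} \textbf{27}, 41--71. arXiv:1308.1135.

\bibitem[Isaacs(2008)]{isa08}
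I.~M. Isaacs (2008). \emph{Finite Group Theory}. American Mathematical Society.

\bibitem[Koll\'ar(1988)]{kol88}
J.~Koll\'ar (1988). Sharp effective Nullstellensatz. \emph{J. Amer. Math. Soc.} \textbf{1}, 963--975.

\bibitem[Krishnamoorthy(2018)]{kri18}
R.~Krishnamoorthy (2018). Correspondences without a core. \emph{Algebra Number Theory} \textbf{12}, 1173--1214.

\bibitem[McConnell(1974)]{mcc74}
A.~McConnell (1974). Polynomial subfields of $k(x)$. \emph{J. Reine Angew. Math.} \textbf{266}, 136--139.

\bibitem[Ore(1933)]{ore33}
O.~Ore (1933). On a special class of polynomials. \emph{Trans. Amer. Math. Soc.} \textbf{35}, 559--584.

\bibitem[Pakovich(2018)]{pak18}
F.~Pakovich (2018). On algebraic curves $A(x)-B(y)=0$ of genus zero. \emph{Math. Z.} \textbf{288}, 299--310.

\bibitem[Pakovich(2026)]{pak26}
F.~Pakovich (2026). On intersections of function fields. arXiv:2603.29609.

\bibitem[Praeger et al.(2012)]{psv12}
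C.~E. Praeger, P.~Spiga and G.~Verret (2012). Bounding the size of a vertex-stabiliser in a finite vertex-transitive graph. \emph{J. Combin. Theory Ser. B} \textbf{102}, 797--819.

\bibitem[Ritt(1922)]{rit22}
J.~F. Ritt (1922). Prime and composite polynomials. \emph{Trans. Amer. Math. Soc.} \textbf{23}, 51--66.

\bibitem[Schinzel(2000)]{sch00}
A.~Schinzel (2000). \emph{Polynomials with Special Regard to Reducibility}. Cambridge University Press.

\bibitem[Stichtenoth(1973)]{sti73}
H.~Stichtenoth (1973). \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I. \emph{Arch. Math.} \textbf{24}, 527--544.

\bibitem[Stichtenoth(2009)]{sti09}
H.~Stichtenoth (2009). \emph{Algebraic Function Fields and Codes}, 2nd edition. Springer.

\bibitem[Tortrat(1988)]{tor88}
P.~Tortrat (1988). Sur la composition des polyn\^omes. \emph{Colloq. Math.} \textbf{55}, 329--353.

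\bibitem[Zannier(1993)]{zan93}
U.~Zannier (1993). Ritt's Second Theorem in arbitrary characteristic. \emph{J. Reine Angew. Math.} \textbf{445}, 175--203.

\bibitem[Zsigmondy(1892)]{zsi92}
K.~Zsigmondy (1892). Zur Theorie der Potenzreste. \emph{Monatsh. Math. Phys.} \textbf{3}, 265--284.

\end{thebibliography}

\end{document}
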